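\documentclass{amsart}

\newcommand{\End}{\operatorname{End}\nolimits}
\newcommand{\liea}[1]{\mathfrak{#1}}
\newcommand{\lieg}[1]{\mathrm{#1}}
\newcommand{\ad}{\operatorname{ad}\nolimits}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\diag}{\operatorname{diag}\nolimits}
\newcommand{\CC}{{\mathbb C}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Maximal singular spaces and the zeros of Laguerre polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Abstract}

Draisma proved that for $m \geq 3$ the Lie algebra $\liea{sl}_m$, acting
on forms of degree $em$ in $m$ variables, gives a maximal space of
non-invertible matrices. His argument depends on a hypergeometric
identity obtained by computer. I give a short proof in which no sum has
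to be evaluated and no cases are distinguished: the numbers that must be
shown to be non-zero are visibly positive, because Laguerre polynomials
have real zeros. I also prove his second theorem, the rank-criticality
of adjoint representations, without the commuting variety and without
the classification of simple Lie algebras.

\section{Results} \label{sec:Results}

Let $V$ be a vector space of finite dimension $n$, and let $\mathcal{A}$
be a linear subspace of $\End(V)$. Write $\rk \mathcal{A}$ for the
largest rank that occurs in $\mathcal{A}$. The space is {\em singular}
if $\rk \mathcal{A}<n$, and {\em rank-critical} if it cannot be enlarged
without raising $\rk \mathcal{A}$. Thus the maximal singular spaces are
the rank-critical spaces of rank $n-1$. We shall give new proofs of both
main theorems of \cite{Draisma}.

\begin{thm}[Draisma] \label{thm:Slm}
Let $m \geq 3$ and $e \geq 1$, and let $V$ be the space of forms of
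degree $em$ in $x_1,\ldots,x_m$ over a field $K$ of characteristic zero.
The operators by which $\liea{sl}_m(K)$ acts on $V$ form a maximal
singular subspace of $\End(V)$.
\end{thm}

\begin{thm}[Draisma] \label{thm:Adjoint}
If $\liea{g}$ is a semisimple Lie algebra over a field $K$ of
characteristic zero, then the space $\ad \liea{g} \subseteq
\End(\liea{g})$ is rank-critical.
\end{thm}

Both statements reduce to $K=\CC$, where we use the following form of a
criterion from \cite{Draisma}.

\begin{prop} \label{prop:Crit}
Let $V$ be a finite-dimensional representation of a connected semisimple
complex algebraic group $G$, and let $\rho:\liea{g} \rightarrow \End(V)$
be its derivative. Fix a Cartan subalgebra $\liea{h} \subseteq
\liea{g}$, let $V_0$ be the zero weight space, and let $V_1$ be the sum
of the other weight spaces. Then $\rk \rho(\liea{g})=\dim V_1$, and
\[ N:=\{B \in \End(V) \mid gBg^{-1} V_0 \subseteq V_1
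	\text{ for all } g \in G\} \]
is a $G$-submodule of $\End(V)$ containing $\rho(\liea{g})$. If
$N=\rho(\liea{g})$, then $\rho(\liea{g})$ is rank-critical.
\end{prop}

Section \ref{sec:Intro} explains what is new and what is borrowed. The
reduction to $\CC$ and the proof of Proposition \ref{prop:Crit} occupy
Section \ref{sec:Crit}, and the theorems follow in Section
\ref{sec:Proofs}.

\section{Introduction and Motivation} \label{sec:Intro}

The most familiar maximal singular spaces, such as the matrices with
zero first column or the skew-symmetric matrices of odd size $n \geq 3$,
have dimension of order $n^2$. Fillmore, Laurie, and Radjavi
\cite{Fillmore85} gave an example of dimension $n$ and asked for a
smaller one. Theorem \ref{thm:Slm} with $m=3$ supplies examples of
dimension $8$ for $n=10,28,55,\ldots$. Draisma's criterion was later
refined to a necessary and sufficient condition by Li and Qiao
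\cite{LiQiao}, and applied to other equivariant spaces by Landsberg and
Manivel \cite{LM}, but I know of no proof of Theorem \ref{thm:Slm} other
than his. My comparisons are with the arXiv version of \cite{Draisma},
the only one I have seen.

That proof observes that the highest weight vectors of $\End(V)$ are the
powers $E^d$, $0 \leq d \leq em$, of a highest root vector $E$. It then
looks, for each $d \neq 1$, for a conjugate $X$ of $E$ such that the
monomial $v=(x_1 \cdots x_m)^e$ occurs in $X^d v$. I keep this
reduction, and prove it in full. The difficulty lies in finding $X$. In
\cite[Lemma 18]{Draisma} the range $2e \leq d \leq 3e$ is treated by
leading monomials, and the range $1<d<2e$ by a closed form, depending on
the parity of $d$, that Zeilberger's algorithm produces for an
alternating binomial sum. (For $m>3$ the range $3e<d \leq em$ is not
treated there, though the leading monomial argument extends to it.)

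Here one explicit $X$ serves for all $d$ at once. The coefficient of $v$
in $X^d v$ turns out to be $(d!)^2$ times the coefficient of $t^d$ in
\[ \prod_{j=1}^e \bigl(1+(u_jt)^2+(u_jt)^3+\cdots+(u_jt)^m\bigr) \]
for certain positive numbers $u_1,\ldots,u_e$, and the theorem can be
read off. The two tools behind this formula are classical. One is the
reality of the zeros of Laguerre polynomials \cite{Szego}. The other is
the interchange of two products which shows that, if $P(0)=1$ and $P$
has only negative zeros, then $\prod_i P(z_i)$ is a polynomial with
non-negative coefficients in the elementary symmetric functions of the
$z_i$; see Stanley \cite{Stanley98}. Only their application to this
problem is claimed as new.

The proof of Theorem \ref{thm:Adjoint} in \cite{Draisma} uses
Richardson's theorem that the commuting variety is irreducible
\cite{Richardson79}, and the type-dependent decomposition of
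$\bigwedge^2 \liea{g}$. The latter serves to show that a bilinear form
vanishing on all commuting pairs factors through the bracket. That
statement is closely related to work of Kostant \cite{Kostant65}, and is
now expressed by calling $\liea{g}$ {\em zero product determined}
\cite{WYC,BGLLZ}. I replace both ingredients by a short computation with
roots. Its pattern, in which one subtracts an inner derivation so as to
kill $\liea{h}$ and then examines the root spaces, is familiar from the
study of derivations and local derivations; compare \cite{AK}.

No result of the papers cited above is assumed below. From Lie theory
over $\CC$ we need only textbook facts: finite-dimensional
$\liea{g}$-modules are completely reducible, each non-zero one contains
a highest weight vector, the union of the $G$-conjugates of $\liea{h}$
is dense in $\liea{g}$, and, for Theorem \ref{thm:Adjoint}, the basic
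properties of root spaces and the Killing form.

\section{A first-order condition for maximality} \label{sec:Crit}

We first dispose of the ground field. Over an infinite field, the rank
of the span of matrices $A_1,\ldots,A_s$ is the largest size of a minor
of $\sum_i t_iA_i$ that is non-zero as a polynomial in the $t_i$. It is
therefore unchanged by field extension. The same holds for linear
independence, and for non-degeneracy of the Killing form. Now a
counterexample to either theorem is described by finitely many scalars:
the structure constants of the Lie algebra, and the entries of a matrix
that can be adjoined without raising the rank. These generate a subfield
of $K$ that embeds into $\CC$. So we may assume from now on that
$K=\CC$.

\begin{proof}[Proof of Proposition \ref{prop:Crit}]
Clearly $N$ is a $G$-submodule. Put $r:=\dim V_1$, and take a basis of
weight vectors of $V$ whose first $r$ members span $V_1$. All elements
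of $\rho(\liea{h})$ have rank at most $r$, and a general one has the
form
\[ H=\diag(h_1,\ldots,h_r,0,\ldots,0), \qquad h_1\cdots h_r \neq 0. \]
Since the conjugates of $\liea{h}$ are dense, $\rk \rho(\liea{g})=r$.

Suppose that $\rho(\liea{g})+\CC B$ also has rank $r$, and let $i,j>r$.
The minor of $H+tB$ with rows $1,\ldots,r,i$ and columns $1,\ldots,r,j$
vanishes for all $t$, and its linear term is $h_1 \cdots h_r B_{ij}\,t$.
Hence $B_{ij}=0$, that is, $BV_0 \subseteq V_1$. As $\rho(\liea{g})$ is
stable under conjugation by $G$, the same reasoning applies to every
$gBg^{-1}$, so $B \in N$. This gives both remaining assertions.
\end{proof}

\section{Two families of rank-critical spaces} \label{sec:Proofs}

Let $G=\lieg{SL}_m(\CC)$, let $V$ be the space of forms of degree
$k:=em$, and write $\partial_i$ for $\partial/\partial x_i$. A traceless
matrix $(a_{ij})$ acts on $V$ as $\sum_{i,j} a_{ij}x_i\partial_j$; the
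dual convention gives the same space of operators. Take for $\liea{h}$
the traceless diagonal matrices. The monomials in $V$ are weight vectors
of distinct weights, and $V_0$ is spanned by $v:=(x_1\cdots x_m)^e$. In
particular, $\rk \rho(\liea{g})=\dim V-1$. A highest weight vector of
$\End(V)$ is a non-zero weight vector that commutes with all
$x_i\partial_j$, $i<j$. One such is $E:=x_1\partial_m$.

\begin{lm} \label{lm:HW}
Every highest weight vector $B \in \End(V)$ is a scalar multiple of
$E^d$ for some $d$ with $0 \leq d \leq k$.
\end{lm}

\begin{proof}
For $1<j<m$ the operator $x_1\partial_j$ kills $x_m^k$, hence also
$Bx_m^k$. So $Bx_m^k$ involves only $x_1$ and $x_m$. As it lies in a
weight space, it is a multiple of some $x_1^dx_m^{k-d}$, and hence
equals $\lambda E^d x_m^k$ with $\lambda \in \CC$. The kernel of
$B-\lambda E^d$ contains $x_m^k$ and is stable under
$x_1\partial_m,\ldots,x_{m-1}\partial_m$. It therefore contains every
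monomial of degree $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Slm}]
Write $N=\rho(\liea{g}) \oplus N'$ with $N'$ a submodule. By Proposition
\ref{prop:Crit} it is enough to show that $N'=0$. Otherwise $N'$
contains some $E^d$ with $0 \leq d \leq em$, by Lemma \ref{lm:HW}, and
$d \neq 1$ because $E \in \rho(\liea{g})$. We obtain a contradiction by
exhibiting a conjugate $X$ of $E$ such that the coefficient $c_d$ of $v$
in $X^dv$ is non-zero for all such $d$.

Define $z_1,\ldots,z_m \in \CC \setminus \{0\}$ by
\[ q(t):=1+t^2+t^3+\cdots+t^m=\prod_{i=1}^m (1+z_it), \]
so that $\sum_i z_i=0$, and put
\[ \ell:=z_1x_1+\cdots+z_mx_m, \qquad D:=\partial_1+\cdots+\partial_m,
	\qquad X:=\ell D. \]
Both $X$ and $E$ come from $m \times m$-matrices of rank one and trace
zero, so they are conjugate under $G$. Since $D(\ell)=0$, we have
$X^d=\ell^dD^d$. The multinomial theorem gives
\[ \ell^d=d!\sum_{a}\prod_{i=1}^m \frac{(z_ix_i)^{a_i}}{a_i!}
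	\quad\text{and}\quad
	D^dv=d!\sum_{a}\prod_{i=1}^m \binom{e}{a_i}x_i^{e-a_i}, \]
where $a$ runs over the $m$-tuples of non-negative integers with sum
$d$. In the product of these two sums, $v$ arises precisely from pairs
of terms with the same $a$. Therefore
\[ \sum_{d \geq 0} \frac{c_d}{(d!)^2}\,t^d=\prod_{i=1}^m L(z_it),
	\quad\text{where}\quad
	L(t):=\sum_{b=0}^e \binom{e}{b}\frac{t^b}{b!}. \]
By Lemma \ref{lm:Laguerre} below, $L(t)=\prod_{j=1}^e(1+u_jt)$ with all
$u_j>0$. Hence
\begin{equation} \label{eq:Swap}
\sum_{d \geq 0} \frac{c_d}{(d!)^2}\,t^d
	=\prod_{i=1}^m\prod_{j=1}^e (1+z_iu_jt)
	=\prod_{j=1}^e q(u_jt). \tag{*}
\end{equation}
Nothing cancels when the last product is expanded, so $c_d>0$ whenever
$d$ is a sum of at most $e$ numbers from $\{2,\ldots,m\}$. The sums of
exactly $s$ such numbers are all the integers from $2s$ to $ms$, and
$2(s+1) \leq ms+1$ for $s \geq 1$ because $m \geq 3$. Thus $c_d>0$ for
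$d=0$ and for $2 \leq d \leq em$, as required.
\end{proof}

The polynomial $L(-t)$ is the Laguerre polynomial of degree $e$, so the
fact that we used is classical. Here is the usual argument.

\begin{lm} \label{lm:Laguerre}
There are positive real numbers $u_1,\ldots,u_e$ with
$L(t)=\prod_{j}(1+u_jt)$.
\end{lm}

\begin{proof}
Let $p$ be a real polynomial of degree $e$ with only real zeros. By
Rolle's theorem, applied to $\exp(t)p(t)$, the polynomial $p+p'$ has at
least $e-1$ real zeros, counted with multiplicity; so all its $e$ zeros
are real. It follows that $e!\,L(t)=(1+\frac{d}{dt})^e\,t^e$ has only
real zeros. They are negative because the coefficients of $L$ are
positive. Finally, $L(0)=1$.
\end{proof}

\begin{ex}
For $m=3$ and $e=2$ we have $L(t)=1+2t+\frac12t^2$ and
$u_{1,2}=1\pm\frac{1}{\sqrt2}$. Then \eqref{eq:Swap} equals
\[ 1+3t^2+5t^3+\tfrac14t^4+\tfrac12t^5+\tfrac18t^6. \]
Of the degrees $0,\ldots,6$ only $1$ is missing, which certifies an
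$8$-dimensional maximal singular space of $28 \times 28$-matrices.
\end{ex}

We turn to the adjoint representation.

\begin{proof}[Proof of Theorem \ref{thm:Adjoint}]
Let $G$ be the adjoint group, let $\kappa$ be the Killing form, and let
$y_\alpha$ span the root space $\liea{g}_\alpha$. Now $V_0=\liea{h}$ and
$V_1=\liea{h}^\perp$. So for $B \in N$ the bilinear form
$\omega_B(x,y):=\kappa(Bx,y)$ vanishes on $g\liea{h} \times g\liea{h}$
for all $g \in G$. By density $\omega_B(x,x)=0$ for all $x \in
\liea{g}$, so $\omega_B$ is skew-symmetric.

Let $\alpha$ be a root and let $h \in \ker \alpha \subseteq \liea{h}$.
The element $\exp(\ad y_\alpha)$ of $G$ fixes $h$, and sends any $h' \in
\liea{h}$ to $h'-\alpha(h')y_\alpha$. Taking $\alpha(h') \neq 0$, we get
\begin{equation} \label{eq:One}
\omega_B(h,y_\alpha)=0. \tag{**}
\end{equation}
Since $N$ is a module, we may replace $B$ by $[\ad x,B]$ here. By the
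invariance of $\kappa$, this gives
\begin{equation} \label{eq:Two}
\omega_B([h,x],y_\alpha)=\omega_B(h,[x,y_\alpha])
	\quad\text{for all } x \in \liea{g}. \tag{***}
\end{equation}

By \eqref{eq:One}, the linear function $\omega_B(\,\cdot\,,y_\alpha)$ on
$\liea{h}$ equals $\lambda_\alpha \alpha$ for a scalar $\lambda_\alpha$.
Choose $z \in \liea{g}$ with $\kappa(z,y_\alpha)=\lambda_\alpha$ for all
roots $\alpha$, and put $C:=B-\ad z \in N$. For every $h \in \liea{h}$
we have $\kappa([z,h],y_\alpha)=\lambda_\alpha\alpha(h)$, so $Ch$ is
orthogonal to all $y_\alpha$, as well as to $\liea{h}$. Thus
$C\liea{h}=0$.

If $\beta \neq \pm\alpha$ is a root, apply \eqref{eq:Two} to $C$, with
$x=y_\beta$ and $h \in \ker\alpha \setminus \ker\beta$. The right-hand
side is zero, so $\omega_C(y_\beta,y_\alpha)=0$. Skew-symmetry gives
$\omega_C(y_\beta,y_\beta)=0$ and $\omega_C(y_\beta,\liea{h})=0$. Hence
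$Cy_\beta$ is orthogonal to $\liea{h}$ and to all root spaces other than
$\liea{g}_{-\beta}$, which means that $Cy_\beta \in \liea{g}_\beta$. So
$C$ commutes with $\ad \liea{h}$, and we have shown that
\[ [\ad \liea{h},B] \subseteq \ad\liea{g} \quad\text{for all } B \in N. \]

Now write $N=\ad\liea{g} \oplus N'$ with $N'$ a submodule, and let $B
\in N'$. Then $[\ad\liea{h},B] \subseteq \ad\liea{g} \cap N'=0$, so $B$
preserves $V_0$. It also maps $V_0$ into $V_1$, and therefore kills
$V_0=\liea{h}$. As $N'$ is $G$-stable, its elements kill every conjugate
of $\liea{h}$, and by density they are zero. Hence $N=\ad\liea{g}$, and
Proposition \ref{prop:Crit} applies.
\end{proof}

\section{Conclusion and further questions}

Formula \eqref{eq:Swap} accounts for the shape of Theorem \ref{thm:Slm}.
The trace condition removes the linear term of $q$, and the missing
degree $d=1$ corresponds to the summand $\rho(\liea{g})$ of $\End(V)$.
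No other degree is missing once $q$ contains both $t^2$ and $t^3$. For
$m=2$ we have $q=1+t^2$ and all odd degrees disappear, in agreement with
the observation in \cite{Draisma} that the image of $\liea{sl}_2$ lies
in the singular space $\liea{o}_{2e+1}$. The argument also suggests
versions of two questions raised there.

\begin{enumerate}

\item For which other representations with a one-dimensional zero weight
space does the corresponding matrix coefficient have a product formula
like \eqref{eq:Swap}?

\item The $c_d$ are symmetric polynomials in the $z_i$ with integer
coefficients, hence integers, but their positivity says nothing about
their residues. For which primes $p>em$ does Theorem \ref{thm:Slm} hold
over an algebraically closed field of characteristic $p$?

\end{enumerate}

\end{document}
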